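\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mad}{m_{\rm ad}}
\newcommand{\mna}{m_{\rm na}}
\newcommand{\rad}{r_{\rm ad}}
\newcommand{\rna}{r_{\rm na}}
\newcommand{\cH}{\mathcal{H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Can the needles outrun the sensor? Phase transitions and polynomial gains of adaptive sensing for diffusing sparse signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
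\maketitle

\begin{abstract}
We study the detection of $s$ active components that move among $n$ sites, when one site can be measured per time step in Gaussian noise. A static signal of fixed amplitude requires order $N=n/s$ adaptive measurements. We show that when the components perform random walks on a $d$-dimensional torus, the cost of their motion depends on the dimension. On the line, order $N$ measurements suffice at every amplitude. In the plane there is a phase transition: order $N$ suffice if the squared amplitude is a large multiple of the jump rate, while order $N^2$ are needed if it is a small multiple. Non-adaptive designs in the plane need $N^{1+c}$ measurements at every amplitude, so adaptivity gains a polynomial factor. For $d\ge3$, order $N$ measurements suffice only up to a critical jump rate of order $(\log\log N)^{-d}$. For a general class of transient Markov dynamics we also find the detection boundary for strong signals with its exact constant, which is determined by a noiseless search problem. These results answer questions of Castro and T\'anczos on restricted dynamics and on large sample sizes.
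\end{abstract}

\section{Introduction}\label{sec:intro}

Many monitoring tasks amount to deciding whether a few of a large number of sites are anomalous. Often only one site can be inspected at a time, and the anomalies move during the inspection. Examples are an intruder crossing a field of sensors that are polled one by one, or a transmitter drifting between neighboring frequencies. We would like to know how many measurements such motion costs, and how much is saved by choosing each measurement in the light of the previous ones.

For static signals the answers are known. With $s$ anomalies of fixed amplitude among $n$ sites, order $N=n/s$ adaptive measurements are necessary and sufficient. Order $N\log N$ non-adaptive measurements also suffice, so adaptivity saves at most a logarithmic factor \citep{Castro14,CT19}.

\citet{CT19} introduced a dynamic version of the problem, in which each anomaly jumps with probability $p$ per step to a uniformly chosen site. For a budget of order $N$ they gave an adaptive test that works at amplitudes of order $1+\sqrt{p\log N}$, and a matching lower bound when $s=1$. In particular a fixed amplitude is enough in their model only at speeds $p\lesssim1/\log N$. They left two main directions open. One is the regime of many more than $N$ measurements. The other is motion restricted to adjacent sites, for which they expected the effect of the speed to be weaker. Local motion changes the problem substantially. An anomaly that jumps to a uniform site is lost, and the evidence against it cannot be extended. An anomaly that moves locally can be pursued, although the pursuit has to rely on noisy sightings, most of which are false.

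\paragraph{Contributions:}
We let the active components, which we call particles, perform independent random walks with jump rate $p$ on the $d$-dimensional torus. Let $\mu$ be the amplitude, and let $\mad$ and $\mna$ be the numbers of adaptive and non-adaptive measurements needed for reliable detection. For fixed $\mu$ and $p$, and $N\to\infty$, we prove the following.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & small $\mu^2/p$ & large $\mu^2/p$\\ \hline
$d=1$ & $\mad\asymp N,\quad \mna=N^{1+o(1)}$ & $\mad\asymp N,\quad\mna=N^{1+o(1)}$\\
$d=2$ & $\mad\asymp\mna\asymp N^2$ & $\mad\asymp N,\quad \mna\ge N^{1+c}$\\
$d\ge3$ & $\mad\asymp\mna\asymp N^2$ & $\mna\ge\mad\ge N^{1+c}$
\end{tabular}
\end{center}

On the line, motion thus costs only a constant factor, however weak the signal (Theorem~\ref{thm:low}). In the plane, the sample complexity is of order $N^2/\mu^2$ when $\mu^2\le c_0p$ (Theorem~\ref{thm:weak}), and of the static order $N\max(1,\mu^{-2})$ when $\mu^2\ge C_0p$ (Theorem~\ref{thm:low}). The constants $c_0$ and $C_0$ are universal. In the second phase every non-adaptive design is worse by a power of $N$ (Theorem~\ref{thm:na}).

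For $d\ge3$ we determine the exponent of $N$ in two limits. If $\mu$ is fixed and $p$ is small, possibly depending on $n$, then up to constant factors
\begin{equation}\label{eq:introslow}
\mad=N^{1+\exp(-\Theta(p^{-1/d}))}\ ,\qquad\text{whereas}\qquad \mna\ge N^{1+cp}
\end{equation}
(Theorems~\ref{thm:slow}, \ref{thm:na} and~\ref{thm:ad}). Hence order $N$ measurements suffice when $p\le c(\log\log N)^{-d}$, and do not suffice when $p\ge C(\log\log N)^{-d}$. If instead $p$ is fixed and $1\ll\mu^2\ll\log N$, then
\begin{equation}\label{eq:introsharp}
\mad=N^{1+(2\log(1/\rad)+o(1))/\mu^2}\ ,\qquad \mna=N^{1+(2\log(1/\rna)+o(1))/\mu^2}
\end{equation}
(Theorems~\ref{thm:sharpup}, \ref{thm:na} and~\ref{thm:ad}). Here $\rad$ is the best probability with which a noiseless searcher can recapture a particle it has just seen, and $\rna$ is the probability that the particle returns to where it was seen. Formula~\eqref{eq:introsharp} is proved for general homogeneous transient Markov dynamics. All results hold for every sparsity $1\le s=o(n)$. For $d\ge2$ we do not determine the exponent at intermediate values of $\mu^2/p$.

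\paragraph{Related work:}
Detection of a static sparse vector from one measurement per entry is treated by \citet{Ingster97} and \citet{DJ04}. Adaptive sensing of static vectors was developed by \citet{HCN11}, \citet{MN14} and \citet{Castro14}. To our knowledge, the best previous results for moving sparse signals under our measurement model are those of \citet{CT19}. Like them, and like \citet{LPXG11} in the static case, we repeat a sequential test at fresh sites. We also follow \citet{Ingster97} and \citet{CT19} in using truncated second moments. \citet{CCZ25} study an anomaly that switches on and off but does not change location.

A second line of work concerns detecting the trail of a walker when \emph{every} site is observed \citep{ACHZ08,BP13,AL15}. There is no sensing design in those problems. A third is the theory of optimal search for a moving target, in which there are no false alarms and the search ends at the first sighting \citep{Pollock70,Brown80}. The constant $\rad$ is the value of a problem of that kind.

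If the sensor never moves, our likelihood ratio is the partition function of a disordered pinning model. There, weak disorder matters exactly when the squared return probabilities are not summable \citep{BL18}. The quadratic statistic in Lemma~\ref{lem:block} is adapted from the change of measure of \citet{GLT10} for the one-dimensional walk. Our non-adaptive bound in the plane is related to the theorem of \citet{AZ10} that disorder does not shift the critical point for the two-dimensional walk. These works correspond to one particular design. We have to treat all designs, including those driven by the data, and we do not use their theorems.

\paragraph{Organization:}
The model is defined in Section~\ref{sec:setup}. Section~\ref{sec:upper} constructs the detection procedures, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:end} lists open questions. Two lemmas are proved in the Appendix.

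\section{Problem setup}\label{sec:setup}

There are $n$ sites, and at time $t$ a set $S^{(t)}$ of them is active. At each time $t\in[m]=\{1,\dots,m\}$ we look at one site $A_t$ and observe
\[
Y_t=\mu\,\1\{A_t\in S^{(t)}\}+W_t\ ,
\]
where $\mu>0$ and the $W_t$ are independent standard normal variables. We call $t$ a \emph{hit} if $A_t\in S^{(t)}$. In an adaptive design $A_t$ is a function of $Y_1,\dots,Y_{t-1}$ and an independent random seed. In a non-adaptive design it is a function of the seed alone.

We write $N=n/s$ and $L=\log N$. Limits are taken along a sequence of problems with $N\to\infty$, and the bounds in our theorems are asserted for $N$ large enough. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Signal dynamics}

Let $P$ be a doubly stochastic matrix on the sites. The particles are $s$ independent Markov chains with transition matrix $P$, each uniformly distributed at time $0$, and $S^{(t)}$ is the set of occupied sites. Particles may share a site. We write $X_t$ for the position of a single particle and set
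\[
h_t=\max_{x,y}P^t(x,y)\ ,\qquad \Delta_t=\max_{x,y}|P^t(x,y)-1/n|\ .
\]
The sequence $h_t$ is non-increasing.

In the \emph{torus model} the sites are $(\Z/\ell\Z)^d$, with $n=\ell^d$. Each particle jumps to a uniformly chosen neighbor at the times of a Poisson process of rate $p\in(0,1]$. Let $|\cdot|$ be the sup-distance on the torus, and call its balls boxes. We use two standard facts:
\begin{gather}
h_t=P^t(x,x)\ ,\qquad \Delta_t\le C_d\,(1+pt)^{-d/2}\ ,\label{eq:heat}\\
\P\Big(\sup_{u\le t}|X_u-X_0|\ge y\Big)\le pt/y^2\ .\label{eq:doob}
\end{gather}
The first follows from the Fourier expansion of $P^t$, whose eigenvalue at frequency $k$ lies in $[0,e^{-cpt|k|^2/\ell^2}]$. The second is Doob's inequality for the walk lifted to $\Z^d$.

For general dynamics, suppose that a particle has just been seen at $x$. The best probability of finding it again with $T$ noiseless looks is
\[
r(T)=\max_{a_1,\dots,a_T}\P\big(X_t=a_t\text{ for some }t\in[T]\ \big|\ X_0=x\big)\ .
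\]
We say that a sequence of dynamics is \emph{homogeneous and transient} if the following hold.
\begin{itemize}
\item[(a)] Any site can be mapped to any other by a permutation of the sites that preserves $P$.
\item[(b)] $\lim_{T\to\infty}\limsup_{n}\sum_{T<t\le n/T}h_t=0$.
\item[(c)] For each $T$, $r(T)$ converges to a limit $r_\infty(T)>0$.
\end{itemize}
We then define $\rad=\lim_{T\to\infty}r_\infty(T)$. For the sharp non-adaptive result we assume in addition:
\begin{itemize}
\item[(d)] For each $t$, $h_t=P^t(x,x)$, and $h_t$ converges as $n\to\infty$.
\end{itemize}
In that case $g=\sum_{t\ge1}\lim_nh_t$ is finite and positive. We define
\[
\rna=\lim_{T\to\infty}\lim_n\P\big(X_t=x\text{ for some }t\in[T]\ \big|\ X_0=x\big)=\frac{g}{1+g}\ ,
\]
where the last equality is the renewal identity.

\begin{remark}\label{rem:examples}
By \eqref{eq:heat} and local convergence to $\Z^d$, the torus model with $d\ge3$ and fixed $p$ satisfies (a)--(d).

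It has $\rad<1$. Indeed, the law of $X_1$ dominates a constant multiple of the uniform law on a box of $v$ sites. From that law, the expected number of hits is in the limit at most $\sum_{t\ge0}\min(1/v,\lim_nh_t)$, which is below $1/2$ for large $v$.

It also has $\rad>\rna$ for small $p$. Looking at $x$ and then at its $2d$ neighbors fails only if the particle jumps twice, so $1-\rad\le Cp^2$, whereas $1-\rna=1/(1+g)\ge cp$.

In contrast, the uniform jumps $P(x,y)=(1-p)\1\{x=y\}+p/n$ of \citet{CT19}, with fixed $p\in(0,1)$, give $\rad=\rna=1-p$.
\end{remark}

\subsection{Testing if a signal is present}

Under the null hypothesis $\P_0$ there are no particles. Under the alternative $\P_1$ there are $s$ of them. The parameters $s$, $\mu$ and $P$ are known. Fix $\varepsilon\in(0,1/2)$; constants may depend on it unless they are called universal. We define $\mad$ as the least $m$ for which some adaptive design and some test $\Psi$ satisfy
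\begin{equation}\label{eq:risk}
\max_{i=0,1}\P_i(\Psi\ne i)\le\varepsilon\ .
\end{equation}
We define $\mna\ge\mad$ in the same way using non-adaptive designs.

Condition \eqref{eq:risk} forces the total variation distance between the two laws of the data to be at least $1-2\varepsilon$. Couple the two experiments until the first hit. Since the looks under $\P_0$ are independent of the particles, this gives $\TV(\P_0,\P_1)\le m/N$. Also $\KL(\P_0\|\P_1)\le\mu^2m/(2N)$ by convexity. With Pinsker's inequality we recover the bound
\begin{equation}\label{eq:static}
\mad\ge cN\max(1,\mu^{-2})
\end{equation}
of \citet{CT19}, which holds for all dynamics.

\section{Detection procedures}\label{sec:upper}

A \emph{trial} is a randomized sequential procedure that is launched at a site, takes its first look there, and eventually accepts or rejects. We say it has parameters $(T,D,\alpha,\beta)$ if, for every launch site,
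\begin{itemize}
\item it always takes at most $T$ looks;
\item with no particles, it takes at most $D$ looks on average and accepts with probability at most $\alpha$;
\item with exactly one particle, located at the launch site at the time of the first look, it accepts with probability at least $\beta$.
\end{itemize}
A trial may wait by taking looks and discarding them. The procedures of this section all have the form of Algorithm~\ref{alg:detect} and differ only in the trial used.

\begin{algorithm}[h]
\caption{Detection by repeated trials}\label{alg:detect}
Run trials one after another, launched at independent uniformly chosen sites\;
Set $\Psi=1$ if some trial has accepted by time $m$, and $\Psi=0$ otherwise\;
\end{algorithm}

\begin{lemma}\label{lem:trial}
If there are trials with $T^3=o(\beta N)$ and $\alpha DN=o(\beta)$, then $\mad\le CDN/\beta$, where $C$ depends only on $\varepsilon$. If the looks and the duration of the trials do not depend on the observations, then the same bound holds for $\mna$.
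\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:detect} with $m=\lceil4(D+1)N/(\varepsilon\beta)\rceil$. The type I error is at most $m\alpha=o(1)$.

Under the alternative, let $\omega$ be the vector of particle positions at a launch time. Given $\omega$, the trial is independent of the past. Using the same launch site, seed and noise, consider also a version of the trial with no particles, and for each $i$ a version with particle $i$ only.

Let $J(\omega)$ be $T$ times the conditional probability that the particle-free version looks at an occupied site. The real trial has conditional expected duration at most $D+J(\omega)$.

Let $E_i$ be the event that particle $i$ is at the launch site and version $i$ accepts, so that $\P(E_i\mid\omega)\ge\beta/n$. Let $F_i\subset E_i$ be the event that moreover version $i$ never looks at a site occupied by another particle. The $F_i$ are disjoint, and the real trial accepts on each of them. It therefore accepts with conditional probability at least $\beta/N-I(\omega)$, where $I(\omega)=\sum_i\P(E_i\setminus F_i\mid\omega)$.

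At a deterministic time the particles are independent and stationary, so $\E J\le T^2/N$ and $\E I\le T/N^2$. Call a time bad if $J>1$ or $I>\beta/(2N)$ at that time. Each time is bad with probability at most $3T^2/(\beta N)$. Hence the trials launched at bad times in $[m]$ have expected total duration at most $3mT^3/(\beta N)$.

A trial launched at any other time accepts with conditional probability at least $\beta/(2N)$ and has conditional expected duration at most $D+1$. Up to and including the first acceptance, such trials have expected total duration at most $2(D+1)N/\beta$. By Markov's inequality the type II error is at most
\[
\frac{2(D+1)N}{\beta m}+\frac{3T^3}{\beta N}\le\frac\varepsilon2+o(1)\ .\qedhere
\]
\end{proof}

\subsection{The line and the plane}

\begin{theorem}\label{thm:low}
Consider the torus model with $\mu>0$ fixed.
\begin{itemize}
\item[(i)] There is a universal constant $C_0$ such that if $d\le2$ and $\mu^2\ge C_0p$, then
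\[
\mad\le CN\max(1,\mu^{-2})\ .
\]
Here $C$ depends only on $\varepsilon$, and $p$ may depend on $n$.
\item[(ii)] If $d=1$, then $\mad=O(N)$ and $\mna\le N^{1+o(1)}$ for every fixed $p$.
\end{itemize}
\end{theorem}

By \eqref{eq:static} these bounds are of optimal order, apart from the $o(1)$ in (ii). To prove them we need a trial whose false acceptance probability is far below $1/N$, although $D$ stays bounded and $\beta$ stays bounded away from zero.

In the plane the two obvious trials are unsuitable. A sensor that stays in place meets the particle only about $\log T$ times in $T$ steps. A sensor that re-centers at every large observation is diverted by false alarms before it can finish a wide search. We therefore use a recursion in which the search at each scale reacts only to sightings confirmed by a complete trial of the previous scale.

In this subsection time is counted in units of $b$ measurements, where $pb\le1$, and trials keep the sensor on one site during each unit. The parameters $T$ and $D$ are expressed in these units, in which a particle jumps at rate at most $1$. All trials are translation invariant, meaning that the trial launched at $x$ is the translate of the one launched at $0$.

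\begin{algorithm}[h]
\caption{Amplification of a trial $\mathcal T$ of duration at most $T$}\label{alg:amp}
Let $x$ be the launch site, $w=\lfloor\sqrt{\log_2T}\rfloor$, and $u_i=2^{wi}T^4$\;
Run $\mathcal T$ from $x$ at time $0$. If it rejects, stop and reject\;
\For{$i\leftarrow1$ \KwTo $w$}{
Wait until time $u_i$\;
While the time is less than $2u_i$, launch a copy of $\mathcal T$ at a uniform site of the box of radius $\lceil6\sqrt{u_i}\rceil$ around $x$, and run it to its end\;
}
Accept if at least six of the copies accepted\;
\end{algorithm}

During a window of length $u$ we launch order $u$ copies in a box of order $u^{d/2}$ sites. When $d\le2$, this gives a constant probability per window that a copy starts on the particle and accepts.

\begin{lemma}\label{lem:amp}
There is a universal integer $T_*\ge20$ with the following property. Let $\mathcal T$ have parameters $(T,D,\alpha,\beta)$, where $T\ge T_*$ is an integer and $T^6\le\ell$. Suppose that either $d=1$ and $\beta\ge1/T$, or $d=2$, $D\le2$ and $\beta\ge1/4$. Then Algorithm~\ref{alg:amp} is a trial with parameters
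\[
\Big(T^6,\ \ D+\alpha T^6,\ \ \alpha(\alpha T^6)^6,\ \ \beta\big(1-1/\log T\big)\Big)\ .
\]
\end{lemma}

\begin{proof}
The copies launched in window $i$ end by time $3u_i\le u_{i+1}$, and $3u_w\le3T^5\le T^6$. With no particles, the loop is entered with probability at most $\alpha$. It contains at most $T^6$ copies, each accepting with conditional probability at most $\alpha$. This gives the first three parameters.

Now let a single particle start at $x$. Let $E$ be the event that the first run accepts and $|X_T-x|\le T^2$. By \eqref{eq:doob},
\[
\P(E)\ge\beta-T^{-3}\ge\beta(1-T^{-2})\ .
\]
Let $G_i=\{|X_{3u_{i-1}}-x|\le\sqrt{u_i}\}$. Since $T^2\le\sqrt{u_i}/2$, another use of \eqref{eq:doob} gives $\P(G_i^c\mid E)\le12\cdot2^{-w}$.

Condition on the history up to time $3u_{i-1}$, and suppose that $E\cap G_i$ holds. We claim that the probability $\pi$ that some copy in window $i$ accepts is at least a universal constant $\pi_0>0$. Write $u=u_i$. The box fits in the torus, and its number of sites $v$ satisfies $(12\sqrt u)^d\le v\le(15\sqrt u)^d$.

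Given its past, each copy has expected duration at most $\bar D$, where $\bar D=T$ if $d=1$ and $\bar D=3$ if $d=2$. To see this for $d=2$, couple the copy with its particle-free version. By translation invariance, the site that this version measures in a given unit is the uniform launch site plus an independent offset. The particle visits at most $2$ sites per unit on average. So the two versions differ with probability at most $2T/v$, and the expected duration is at most $D+2T^2/v\le3$.

Let $M=\lfloor u/(10\bar D)\rfloor$. By Markov's inequality, at least $M$ copies are launched in the window with probability at least $0.9$. By \eqref{eq:doob}, the particle stays in the box until time $2u$ with probability at least $1-2/25$. Hence for each $j\le M$, with probability at least $0.8-\pi$, the $j$th copy is launched while the particle is in the box and no earlier copy in the window has accepted. In that case it accepts with conditional probability at least $\beta/v$. Summing over the index of the first accepting copy,
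\[
\pi\ge(0.8-\pi)\,M\beta/v\ .
\]
For $d=1$ we have $M\beta/v\ge\sqrt u/(300T^2)\ge1/300$. For $d=2$ we have $M\beta/v\ge1/54000$. The claim follows.

Given $E$, the number of $i$ such that $G_i$ fails or window $i$ contains an accepting copy therefore stochastically dominates a $\operatorname{Bin}(w,\pi_0)$ variable. The new trial accepts with probability at least
\[
\beta(1-T^{-2})\Big(1-12w2^{-w}-\P\big(\operatorname{Bin}(w,\pi_0)\le5\big)\Big)\ .
\]
The error terms are $O(e^{-c\sqrt{\log T}})$, so this is at least $\beta(1-1/\log T)$ once $T_*$ is large.
\end{proof}

For a weak signal on the line, the recursion needs a different starting point. The next lemma, proved in the Appendix, provides it. Its important feature is that $c_1$ does not depend on $\delta$.

\begin{lemma}\label{lem:block}
Let $d=1$. There is $c_1\in(0,1/2]$, depending only on $p$, with the following property. For all $\mu,\delta>0$ there are an integer $\tau$ and a test based on looks at a single site $x$ at times $1,\dots,\tau$ such that, for $n\ge\tau$:
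\begin{itemize}
\item[(i)] with no particles, the test passes with probability at most $\delta$;
\item[(ii)] with one particle, started anywhere with $|X_1-x|\le2\sqrt\tau$, the probability that the test passes and $|X_{\tau+1}-x|\le2\sqrt\tau$ is at least $c_1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose we have a trial with parameters $(T_0,D_0,T_0^{-48},\beta_0)$ that do not depend on $n$, where $T_0\ge T_*$. Suppose also that $\beta_0\ge2/T_0$ if $d=1$, and that $D_0=1$ and $\beta_0\ge1/2$ if $d=2$. Apply Lemma~\ref{lem:amp} repeatedly. By induction the $j$th trial satisfies
\[
T_j=T_0^{6^j},\quad \alpha_j\le T_j^{-48},\quad D_j\le D_0+\sum_{i<j}T_i^{-42}\le D_0+1,\quad \beta_j\ge\beta_0\Big(1-\sum_{i<j}\frac1{6^i\log T_0}\Big)\ge\frac{\beta_0}2\ ,
\]
so the hypotheses on $D$ and $\beta$ persist. Stop at the first $j$ with $T_j\ge N^{1/24}$. Then $T_j\le N^{1/4}\le\ell$ and $\alpha_j\le N^{-2}$. Converting units back to measurements, Lemma~\ref{lem:trial} gives $\mad\le CbD_0N/\beta_0$. It remains to supply the initial trial.

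\emph{(i):} Let $C_1=384\log T_*$, $C_0=8C_1$ and $b=\lceil C_1/\mu^2\rceil$. The initial trial averages $b$ looks at the launch site and accepts if the average exceeds $\mu/2$. If the site is empty throughout, or occupied throughout, it errs with probability at most $e^{-b\mu^2/8}\le T_*^{-48}$. If $b=1$, then $pb\le1$ and the motion does not affect this trial. If $b\ge2$, then $pb\le2C_1p/\mu^2\le1/4$, so the particle stays in place with probability at least $3/4$. We can thus take $T_0=T_*$, $D_0=1$ and $\beta_0=1/2$.

\emph{(ii):} Let $b=1$. Run the test of Lemma~\ref{lem:block} $k$ times in a row at the launch site, and accept if all runs pass. This trial has parameters $(k\tau,k\tau,\delta^k,c_1^k)$. Take $\delta=c_1^{100}$ and $T_0=\lceil2c_1^{-k}\rceil$. For a large fixed $k$ we have $T_0\ge\max(T_*,k\tau)$, $\delta^k\le T_0^{-48}$ and $c_1^k\ge2/T_0$, as required.

This initial trial is non-adaptive. For any $\eta\in(0,1/4)$, take instead $\delta=c_1^{1/\eta}$ and $k=\lceil2L/\log(1/\delta)\rceil$. Then $\alpha\le N^{-2}$ and $\beta\ge c_1N^{-2\eta}$, so Lemma~\ref{lem:trial} gives $\mna=O(LN^{1+2\eta})$.
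\end{proof}

\subsection{Transient dynamics}

When $\mu$ is large a single look is nearly reliable, and the sensor can imitate the best noiseless searcher.

\begin{theorem}\label{thm:sharpup}
Consider homogeneous and transient dynamics, and let $\mu\to\infty$ with $\mu^2=o(L)$. Then
\[
\log\frac{\mad}N\le\Big(2\log\frac1{\rad}+o(1)\Big)\frac L{\mu^2}\ .
\]
Under (d), the same bound holds with $\mna$ and $\rna$ in place of $\mad$ and $\rad$.
\end{theorem}

Each sighting adds about $\mu^2/2$ to the log-likelihood ratio, so about $2L/\mu^2$ sightings of one particle are needed. The bound is the number of particles that must be tried before one of them is recaptured that often.

\begin{proof}
Fix $T$ and $\eta>0$, and let $k=\lceil(2+\eta)L/\mu^2\rceil$. Then $k\to\infty$ and $k=o(L)$. Call an observation an alarm if it exceeds $\mu-\sqrt\mu$. An empty site gives an alarm with probability at most $\delta_0=e^{-(\mu-\sqrt\mu)^2/2}$. An occupied site fails to give one with probability at most $e^{-\mu/2}$.

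The trial rejects unless its first look gives an alarm. After each alarm it follows a sequence of looks attaining $r(T)$ from the site of that alarm, until the next alarm. It rejects if $T$ looks pass without an alarm, and it accepts at the $k$th alarm. Its duration is at most $kT$, and we can take
\[
\alpha=(T\delta_0)^k\le N^{-1-\eta/3}\ ,\qquad \beta=\big(r(T)(1-T\delta_0-e^{-\mu/2})\big)^k=N^{-o(1)}\ .
\]
Lemma~\ref{lem:trial} gives $\log(\mad/N)\le k\big(\log(1/r_\infty(T))+o(1)\big)$. Now let $T\to\infty$ and $\eta\to0$.

For the non-adaptive bound, take all $kT$ looks at the launch site and use the same acceptance rule. This replaces $r(T)$ by the probability of a return within $T$ steps.
\end{proof}

For a fixed amplitude and slow local motion, the sensor has time to scan a box of radius of order $p^{-1/d}$ between jumps. The particle is then lost only after an exponentially unlikely run of jumps or errors.

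\begin{theorem}\label{thm:slow}
Consider the torus model with $d\ge3$ and $\mu>0$ fixed. There are $p_0,c,C>0$, depending on $d$ and $\mu$, such that for all $p=p_n\le p_0$,
\[
\mad\le CN^{1+\exp(-cp^{-1/d})}\ .
\]
\end{theorem}

\begin{proof}
Let $\delta=10^{-3}$ and $b=\lceil8\mu^{-2}\log(1/\delta)\rceil$. Set
\[
R=\lfloor\min(c'p^{-1/d},L)\rfloor\ ,\qquad v=(2R+1)^d\ ,\qquad \tau=1000\,bv\ ,
\]
with $c'$ small enough that $p\tau\le1/200$. By the choice of $p_0$, we may assume that $R$ exceeds any given constant. We build the trial from three nested routines.

A \emph{site test} has $\lceil\log v\rceil$ stages. Stage $i$ averages $ib$ new looks at the site, and the test stops and fails if this average is at most $\mu/2$. Stage $i$ errs with probability at most $\delta^i$. On an empty site the test passes with probability at most $v^{-6}$ and takes at most $2b$ looks on average. On a site that stays occupied it passes with probability at least $1-2\delta$. It never takes more than $bv$ looks.

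A \emph{round} lasts exactly $\tau$ steps. It tests the sites of the box of radius $R$ around a given center in turn, and outputs the first one that passes, if there is one before time runs out. Call the round correct if it outputs the position of the particle at the start of the round. If that position is in the box, the round is correct with probability at least
\[
1-p\tau-2\delta-v^{-5}-2/999\ge0.99\ .
\]

An \emph{epoch} consists of $R$ rounds with the same center. It passes if some site is within distance $R/8$ of the outputs of more than $R/2$ rounds. One such site becomes the next center. With no particles, an epoch passes with probability at most $Rv^{-5}\le e^{-2}$.

Suppose the particle begins an epoch within $R/2$ of the center. Its number of jumps during the epoch is Poisson with mean at most $R/200$, so it is at most $R/8$ except with probability $e^{-cR}$. The probability that at least $R/2$ rounds begin with the particle in the box and are incorrect is at most $2^R(0.01)^{R/2}=5^{-R}$. Outside these two events the particle stays in the box and more than $R/2$ rounds are correct. The final position of the particle then qualifies as a next center, so the epoch passes. Every qualifying site is within $R/8$ of a correct output, hence within $R/4$ of the final position. The next epoch therefore also begins with the particle within $R/2$ of the center.

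The trial runs a site test at the launch site, followed by $\lceil L\rceil$ epochs, the first of them centered at the launch site. It rejects at the first failure and accepts otherwise. We can take
\[
T=O(L^{d+2})\ ,\quad D=2b+2R\tau v^{-6}\le3b\ ,\quad \alpha=N^{-2}\ ,\quad \beta=\tfrac12(1-2e^{-cR})^{\lceil L\rceil}\ge\tfrac14N^{-4e^{-cR}}\ .
\]
Lemma~\ref{lem:trial} gives $\mad\le CN^{1+4e^{-cR}}$. This is $O(N)$ if $R=\lfloor L\rfloor$. Otherwise it is the stated bound, after adjusting $c$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We begin with two lemmas that apply to both classes of designs. The seed is regarded as part of the data, so by conditioning on it we may assume that designs are deterministic.

\begin{lemma}\label{lem:one}
For any design, $\TV(\P_0,\P_1)$ is at most $s$ times the supremum of the same distance in the problem with one particle. The supremum is over designs of the same class with $m$ measurements.
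\end{lemma}

\begin{proof}
Add the particles one at a time and use the triangle inequality. When adding particle $i$, condition on the paths of particles $1,\dots,i-1$. An observer of the one-particle problem who knows these paths can simulate the experiment: whenever $A_t$ lies on one of them, it replaces its observation by an independent $\mathcal N(\mu,1)$ variable. This is a design of the same class.
\end{proof}

For one particle we use the following notation. Under $\P_0$ the variables $\xi_t=e^{\mu Y_t-\mu^2/2}-1$ are independent, with mean $0$ and variance $\chi=e^{\mu^2}-1$. Let $\E_X$ average over the path with the data held fixed. The likelihood ratios of the first $t$ observations, with and without knowledge of the path, are
\[
\Lambda_t=\prod_{u\le t}\big(1+\xi_u\1\{X_u=A_u\}\big)\ ,\qquad Z_t=\E_X\Lambda_t\ .
\]
The next lemma turns a tail bound on the number of hits into a lower bound on the sample size.

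\begin{lemma}\label{lem:hits}
Fix a class of designs, and let $m_*$ be $\mad$ or $\mna$ accordingly. Let $a,\eta>0$ and $K\ge1$, and let $B$ be an integer with $\eta n\le B\le n$ and $h_B\le K/B$. Suppose that for a single particle started at any site, and any design in the class, the number $H$ of hits at times $1,\dots,2B$ satisfies $\E e^{aH}\le K$. Then
\[
\log\frac{m_*}N\ \ge\ a\,\frac{L-\mu^2-\log(1+1/a)}{\mu^2/2+\mu\sqrt{2a}+2a}-a-C\ ,
\]
where $C$ depends only on $\eta$, $K$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $k$ be the integer part of the fraction in the statement. We show that $m_*\ge cNe^{ak}$. By \eqref{eq:static} we may assume $k\ge1$. Set $M=\exp\{k(\mu^2/2+\mu\sqrt{2a})\}$, so that
\begin{equation}\label{eq:M}
\chi M(1+1/a)/N\le e^{-2ak}\ .
\end{equation}
Consider one particle, and cut $[m]$ into consecutive blocks of length $B$, the last possibly shorter. Let $\Q_j$ be the law of the data when the particle contributes to the observations only during the first $j$ blocks. We bound $\TV(\Q_j,\Q_{j-1})$. Observations after block $j$ are pure noise under both laws and can be ignored.

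For $j\ge2$, condition on the data and on the position of the particle at time $(j-2)B$. These have the same joint law under both measures. Take that time as the new origin. Block $j$ is then an interval $(B_0,B_1]$ with $B_0=B$ and $B_1\le2B$. For $j=1$ we have $B_0=0$ and a uniform start. In both cases the distance to be bounded is $\frac12\E_0|Z_{B_1}-Z_{B_0}|$.

Let $\sigma$ be the first $t$ with $\Lambda_t>M$, and let $\widetilde Z_t=\E_X\Lambda_{t\wedge\sigma}$. Write $\P$ for the joint law of path and data when the particle always contributes. We have
\[
(\Lambda_{B_1}-\Lambda_{B_0})-(\Lambda_{B_1\wedge\sigma}-\Lambda_{B_0\wedge\sigma})=(\Lambda_{B_1}-\Lambda_{B_0\vee\sigma})\1\{\sigma<B_1\}\ .
\]
By optional stopping, the right side has mean absolute value at most $2\P(\sigma<B_1)$ under $\E_0\E_X$. The martingale $\widetilde Z$ has increments $\xi_tv_t$, where
\[
v_t=\E_X\big[\Lambda_{t-1}\1\{\sigma\ge t,\ X_t=A_t\}\big]
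\]
is determined by the data before time $t$. For $t>B_0$ we have $v_t\le Mh$, with $h=h_B$ if $j\ge2$ and $h=1/n$ if $j=1$. Also $\E_0v_t\le\P(X_t=A_t)$. Writing $H'$ for the number of hits up to time $B_1$, we obtain
\begin{equation}\label{eq:blockTV}
\tfrac12\E_0|Z_{B_1}-Z_{B_0}|\le\P(\sigma<B_1)+\sqrt{\chi Mh\,\E H'}\ .
\end{equation}

Under $\P$, the increments of $\log\Lambda_t$ at successive hits are independent $\mathcal N(\mu^2/2,\mu^2)$ variables. By the Gaussian maximal inequality, one of their first $k$ partial sums exceeds $\log M$ with probability at most $e^{-ak}$.

For $j\ge2$ this gives $\P(\sigma<B_1)\le(K+1)e^{-ak}$, and we also have $\E H'\le K/a$. By \eqref{eq:M} and $n\ge N$, the right side of \eqref{eq:blockTV} is at most $Ce^{-ak}$. There are at most $m/B$ such blocks.

For $j=1$, the probability of any hit is at most $m/n$. Applying the hypothesis after the first hit gives $\P(\sigma<B_1)\le(m/n)(K+1)e^{-ak}$ and $\E H'\le(m/n)(1+K/a)$.

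Summing over the blocks and using Lemma~\ref{lem:one} and \eqref{eq:M}, we get
\[
\TV(\P_0,\P_1)\le C\big(m/N+\sqrt{m/N}\big)e^{-ak}\ .
\]
At $m=m_*$ the left side is at least $1-2\varepsilon$ for some design, and $m_*\ge cN$ by \eqref{eq:static}. The claim follows.
\end{proof}

\subsection{Non-adaptive sensing}

\begin{theorem}\label{thm:na}
The following bounds hold.
\begin{itemize}
\item[(i)] In the torus model with $d\ge2$ and any fixed $\mu$ and $p$, there is $c>0$ such that $\mna\ge N^{1+c}$.
\item[(ii)] Under (a)--(d), if $\mu\to\infty$ with $\mu^2=o(L)$, then
\[
\log\frac{\mna}N\ge\Big(2\log\frac1{\rna}-o(1)\Big)\frac L{\mu^2}\ .
\]
\item[(iii)] In the torus model with $d\ge3$ and $\mu$ fixed, $\mna\ge cN^{1+cp}$ for all $p=p_n$, where $c$ does not depend on $p$.
\end{itemize}
\end{theorem}

Part (i) and Theorem~\ref{thm:low} show that adaptivity gains a power of $N$ in the plane. For $d\ge3$ and small fixed $p$, the same follows from part (iii) and Theorem~\ref{thm:slow}.

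Part (i) does not follow from Lemma~\ref{lem:hits}, because a fixed design in the plane can hit one particle order $\log n$ times. We use instead that such hits are too widely separated in time to be recognized. Write $\bar u=\min(u,n)$. A \emph{chain} of length $k$ is a sequence of times $t_0<\dots<t_k$ in $[m]$, with gaps $u_i=t_i-t_{i-1}$. It is \emph{$\lambda$-dense} if $\sum_i\log\bar u_i\le\lambda k$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:chain}
Suppose that $h_u\le C_1/\bar u$ for all $u\ge1$, and let $\lambda\ge1$. There are $\theta\in(0,1/2]$ and $c,C>0$, depending only on $C_1$ and $\lambda$, such that the following holds for large $n$ and $m\le n^{1+\theta}$. For every non-adaptive design and every $k\ge1$, the hits of a single stationary particle contain a $\lambda$-dense chain of length $k$ with probability at most $C(m/n)e^{-ck}$.
\end{lemma}

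\begin{proof}[Proof of Theorem~\ref{thm:na}]
\emph{(i):} By \eqref{eq:heat}, the hypothesis of Lemma~\ref{lem:chain} holds with $C_1$ depending on $d$ and $p$. Choose $\lambda\ge1$ so that $4\chi C_1^2e^{-\lambda/2}\le1/2$, and let $m\le n^{1+\theta}$. Consider one particle, with set of hits $\cH$. Let $G$ be the event that $\cH$ contains no $\lambda$-dense chain of length at least $k_0$. Then $\P(G^c)\le C(m/n)e^{-ck_0}$.

Put $\widetilde Z=\E_X[\Lambda_m\1_G]$. Since the design is fixed, $G$ depends only on the path, and
\[
\widetilde Z=\sum_{F\subset[m]}\P(F\subset\cH,\ G)\prod_{t\in F}\xi_t\ .
\]
The terms are orthogonal under $\P_0$. If $F$ is a chain of length $k$, its coefficient is at most $n^{-1}\prod_i(C_1/\bar u_i)$. The coefficient vanishes if $F$ is $\lambda$-dense and $k\ge k_0$. If $F$ is not $\lambda$-dense, then $\prod_i\bar u_i^{-2}\le e^{-\lambda k/2}\prod_i\bar u_i^{-3/2}$. Since $\sum_{u\le m}\bar u^{-3/2}\le4$,
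\[
\Var_0\widetilde Z\le\frac{\chi m}{n^2}\Big(\sum_{k<k_0}(4\chi C_1^2)^k+\sum_{k\ge k_0}\big(4\chi C_1^2e^{-\lambda/2}\big)^k\Big)\le\frac m{n^2}\,C_2^{k_0}
\]
for some $C_2\ge2$ and all $k_0\ge1$. We have $0\le\widetilde Z\le Z_m$ and $\E_0\widetilde Z=\P(G)$, so $\E_0|Z_m-1|\le2\P(G^c)+(\Var_0\widetilde Z)^{1/2}$. Lemma~\ref{lem:one} now gives
\[
\TV(\P_0,\P_1)\le C\,\frac mN\,e^{-ck_0}+\frac{\big(mC_2^{k_0}\big)^{1/2}}N\ .
\]
Take $k_0=\lfloor L/(2\log C_2)\rfloor$. Both terms tend to zero if $m\le N^{1+c'}$ with $c'>0$ small enough.

\emph{(ii):} For a fixed design, expanding $\prod_t\big(1+(e^a-1)\1\{X_t=A_t\}\big)$ gives
\begin{equation}\label{eq:kac}
\E e^{aH}\le\sum_{j\ge0}\Big((e^a-1)\sum_{t=1}^{2B}h_t\Big)^j\ .
\end{equation}
Fix $0<a<\log(1/\rna)=\log(1+1/g)$, and let $B=\lfloor n/(2T)\rfloor$. By (b) and (d), for a large fixed $T$ the ratio of this series stays bounded away from $1$. Condition (b) and monotonicity also give $(B-T)h_B\le1$. Lemma~\ref{lem:hits} yields $\log(\mna/N)\ge(2a-o(1))L/\mu^2$, and we let $a$ increase to $\log(1/\rna)$.

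\emph{(iii):} If $pL\le1$, the bound follows from \eqref{eq:static}. Otherwise \eqref{eq:heat} gives $h_n\le2/n$ and $\sum_{t\le2n}h_t\le C/p$. By \eqref{eq:kac}, Lemma~\ref{lem:hits} applies with $B=n$ and $a=cp$. Since $\log(1+1/a)=O(\log L)$, it gives the claim.
\end{proof}

\subsection{Adaptive sensing}

Our first adaptive bound shows that for weak signals in dimension $d\ge2$, no procedure improves on summing observations from random sites by more than a constant factor.

\begin{theorem}\label{thm:weak}
Let $P$ be any doubly stochastic matrix, and let $\Gamma=\sum_{t\ge1}\Delta_t^{3/2}$. If $\mu\le1$ and $\mu^2\Gamma\le1/72$, then
\[
cN^2/\mu^2\le\mad\le\mna\le CN^2/\mu^2\ ,
\]
where $c$ and $C$ depend only on $\varepsilon$. In particular this holds in the torus model with $d\ge2$ whenever $\mu^2\le c_0p$, where $c_0$ depends only on $d$.
\end{theorem}

An adaptive sensor may always look at the most likely site, so the proof has to control the largest posterior weight. Bounding it by the Euclidean norm leads to the series $\sum_t\Delta_t$, which grows like $\log n$ in the plane. We use the $4$-norm instead. For square-integrable martingale differences $D_u$ in $\mathbb R^n$,
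\begin{equation}\label{eq:pinelis}
\E\Big\|\sum_uD_u\Big\|_4^2\le3\sum_u\E\|D_u\|_4^2\ ;
\end{equation}
see \citet[Section~2]{Pinelis94}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Consider one particle and let $z_t(x)=\E_X[\Lambda_{t-1}\1\{X_t=x\}]$. Then $z_1\equiv1/n$, and
\[
Z_t=Z_{t-1}+\xi_tz_t(A_t)\ ,\qquad z_{t+1}=z_tP+\xi_tz_t(A_t)P(A_t,\cdot)\ .
\]
Iterating these identities gives
\[
z_t=\frac{Z_{t-1}}n+\sum_{u<t}\xi_uz_u(A_u)\Big(P^{t-u}(A_u,\cdot)-\frac1n\Big)\ .
\]
For fixed $t$ the summands are martingale differences in $u$ under $\P_0$, whatever the design. The vector $P^{t}(x,\cdot)-1/n$ has $1$-norm at most $2$, so its squared $4$-norm is at most $\sqrt2\,\Delta_t^{3/2}$.

Let $y=\max_{t\le m}\E_0z_t(A_t)^2$, which is finite. Then $\E_0(Z_t-1)^2\le\chi my$ for $t\le m$. Each coordinate of a vector is bounded by its $4$-norm, so \eqref{eq:pinelis} gives
\[
y\le\frac{2(1+\chi my)}{n^2}+6\sqrt2\,\chi\Gamma y\ .
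\]
Since $\chi\le2\mu^2$, the last term is at most $y/4$. If $\chi m\le n^2/8$, it follows that $y\le4/n^2$, and the one-particle distance is at most $\sqrt{\chi m}/n$. Lemma~\ref{lem:one} then gives $\TV(\P_0,\P_1)\le\sqrt{\chi m}/N$. Hence $\chi\,\mad\ge\min\{1/8,(1-2\varepsilon)^2\}N^2$.

For the upper bound, look at independent uniform sites. Counting pairs of particles that share a site gives $\E_1(s-|S^{(t)}|)\le s/(2N)$. So $\sum_t|S^{(t)}|\ge ms/2$ with probability at least $1-1/N$. Given such paths, $\sum_tY_t$ has mean at least $\mu m/(2N)$ and variance at most $2m$. By Chebyshev's inequality, comparing it with $\mu m/(4N)$ satisfies \eqref{eq:risk} when $m\ge CN^2/\mu^2$.

Finally, \eqref{eq:heat} gives $\Gamma\le C_d/p$ on the torus when $d\ge2$.
\end{proof}

We close with the counterparts of Theorems~\ref{thm:sharpup} and~\ref{thm:slow}. They complete the proofs of \eqref{eq:introslow} and \eqref{eq:introsharp}.

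\begin{theorem}\label{thm:ad}
The following bounds hold.
\begin{itemize}
\item[(i)] For homogeneous and transient dynamics, if $\mu\to\infty$ with $\mu^2=o(L)$, then
\[
\log\frac{\mad}N\ge\Big(2\log\frac1{\rad}-o(1)\Big)\frac L{\mu^2}\ .
\]
\item[(ii)] In the torus model with $d\ge3$ and $\mu$ fixed, there are $c,C>0$ such that for all $p=p_n$,
\[
\mad\ge cN^{1+\exp(-Cp^{-1/d})}\ .
\]
\end{itemize}
\end{theorem}

For part (ii) we show that the particle escapes from any pursuer with probability at least $\exp(-Cp^{-1/d})$. It does so by running in a random direction, quickly at first and then more and more slowly.

\begin{proof}
\emph{(i):} If $\rad=1$, use \eqref{eq:static}. Otherwise fix $a>0$ and $r'$ with $\rad<r'<e^{-a}$, and let $B=\lfloor n/(2T)\rfloor$. By (b) and (c), for a large fixed $T$ and all large $n$,
\[
r(2B)\le r(T)+\sum_{T<t\le n/T}h_t\le r'\ ,\qquad (B-T)h_B\le1\ .
\]
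Between two hits the observations are pure noise. Until the next hit, an adaptive design therefore follows a random sequence of sites that is independent of the particle's further motion. The strong Markov property and (a) give $\P(H\ge j)\le(r')^j$, so $\E e^{aH}$ is bounded. Lemma~\ref{lem:hits} yields $\log(\mad/N)\ge(2a-o(1))L/\mu^2$, and we let $a$ increase to $\log(1/\rad)$.

\emph{(ii):} Take $B=n$, and fix a starting site and a design. Let $R(t)$ be the increasing solution of
\[
R'=R^{-d}+\sqrt p\,R^{-d/2}\ ,\qquad R(0)=0\ .
\]
Let $V$ be uniform on $[0,1]^d$. Under $\P$, the path and the data follow the one-particle model, independently of $V$. Under a second law $\Q$, the observations are pure noise, and the particle makes additional jumps in the $i$th positive coordinate direction at rate $V_iR'(t)$, for each $i$.

Under $\Q$, the number of additional jumps in direction $i$ by time $t$ equals $j$ with probability
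\[
\int_0^1e^{-vR(t)}\frac{(vR(t))^j}{j!}\,dv=\frac{\P\big(\operatorname{Poisson}(R(t))>j\big)}{R(t)}\ .
\]
This is at most $1/R(t)$ and is non-increasing in $j$. Each residue class modulo $\ell$ thus has probability at most $1/R(t)+1/\ell$. These $d$ counts are independent of each other and of the ordinary jumps, so $\Q(X_t=x)\le2^d(R(t)^{-d}+1/n)$ for all $x$. The looks are independent of the path under $\Q$. Therefore
\[
\E_\Q H\le2^{d+1}+2^d\int_0^\infty R(t)^{-d}\,dt=2^{d+1}+2^d\int_0^\infty\frac{dR}{1+\sqrt p\,R^{d/2}}\le Cp^{-1/d}\ .
\]

Raising a Poisson rate from $\nu$ to $\nu+w$ has relative entropy $(\nu+w)\log(1+w/\nu)-w\le w\log(1+w/\nu)$ per unit time. Here $\nu=p/(2d)$. By the chain rule and the substitution $R=p^{-1/d}y$,
\begin{align*}
\KL(\Q\|\P)&\le d\int_0^\infty R'\log\Big(1+\frac{2dR'}p\Big)dt+\frac{\mu^2}2\E_\Q H\\
&=d\,p^{-1/d}\int_0^\infty\log\big(1+2d(y^{-d}+y^{-d/2})\big)\,dy+\frac{\mu^2}2\E_\Q H\le Cp^{-1/d}\ .
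\end{align*}
The integrals converge because $d\ge3$.

By Markov's inequality there is an integer $H_0\le Cp^{-1/d}$, independent of the design, with $\Q(H\le H_0)\ge1/2$. The data processing inequality gives $\KL(\Q\|\P)\ge\Q(E)\log(1/\P(E))-\log2$ for every event $E$. Hence
\[
\P(H\le H_0)\ge q:=\exp(-Cp^{-1/d})\ ,
\]
uniformly over starting sites and designs. Restarting after every $H_0+1$ hits gives $\P\big(H\ge j(H_0+1)\big)\le e^{-qj}$. It follows that $\E e^{aH}\le4$ whenever $a\le q/(2H_0+2)$. We may thus take $a=\exp(-C'p^{-1/d})$.

If $aL\le1$, the claim follows from \eqref{eq:static}. Otherwise $p\ge(C'/\log L)^d$, so $h_n\le2/n$ by \eqref{eq:heat}, and $\log(1+1/a)=O(\log L)$. Lemma~\ref{lem:hits} gives $\log(\mad/N)\ge caL-C$, which is the claim after enlarging the constant in the exponent.
\end{proof}

\section{Final remarks}\label{sec:end}

The cost of motion in sparse detection depends on whether a component that has been seen once can be seen again and again. On the line this is possible at every amplitude, and in the plane it is possible above a threshold of order $\sqrt p$. In higher dimensions every pursuit eventually fails, and its failure rate sets the exponent of the sample size. Several questions remain.

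\medskip\noindent\textbf{The planar transition:} we locate it between $\mu^2=c_0p$ and $\mu^2=C_0p$, and have not tried to optimize these constants. We do not know whether the exponent of $N$ passes continuously from $2$ to $1$ in between.

\medskip\noindent\textbf{Weak signals on the line:} the constant in Theorem~\ref{thm:low}(ii) grows very quickly as $\mu\to0$. The analogy with pinning models suggests that the true constant is exponential in $p/\mu^2$, but we have not proved this.

\medskip\noindent\textbf{Other networks:} our results cover homogeneous transient dynamics and the two recurrent lattices. Inhomogeneous networks, where some regions are much easier to watch than others, and interacting particles are not treated here.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Take $x=0$ and let $\cH=\{t\in[\tau]:X_t=0\}$. Constants in this proof depend only on $p$, and $\tau$ is large. Define
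\[
U=\sum_{1\le t<t'\le\tau}\frac{Y_tY_{t'}}{\sqrt{t'-t}}\ ,\qquad F_t=\sum_{t'\in\cH,\ t'>t}\frac1{\sqrt{t'-t}}\ ,\qquad \Sigma=\sum_{t\in\cH}F_t\ .
\]
We first show that $\Sigma$ is of order $\sqrt\tau\log\tau$ with constant probability.

By the local limit theorem on $\Z$, we have $\P(X_t=0)\ge c/\sqrt\tau$ for $t\in[\tau/4,\tau/2]$, and $h_u\ge c/\sqrt u$ for $u\ge1$. Projecting to the cycle only increases these probabilities. Hence $\E\Sigma\ge c\sqrt\tau\log\tau$.

For $0\le u\le\tau\le n$, \eqref{eq:heat} gives $h_u\le C(1+u)^{-1/2}$. Ordering the times in the expansion of a power, we get
\[
\E|\cH|^k\le k!\Big(\sum_{u=0}^\tau h_u\Big)^k\le C_k\tau^{k/2}\ .
\]
Similarly, let $t_0=t<t_1\le\dots\le t_4$. Then $(t_i-t)^{-1/2}\le\sqrt2\,(1+t_i-t_{i-1})^{-1/2}$, and so
\[
\E[F_t^4\mid X_t=0]\le C\Big(\sum_{u=0}^\tau\frac{h_u}{\sqrt{1+u}}\Big)^4\le C\log^4\tau\ .
\]
H\"older's inequality gives $\Sigma^2\le|\cH|^{3/2}(\sum_{t\in\cH}F_t^4)^{1/2}$. By Cauchy--Schwarz,
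\[
\E\Sigma^2\le\big(\E|\cH|^3\big)^{1/2}\big(C\,\E|\cH|\log^4\tau\big)^{1/2}\le C\tau\log^2\tau\ .
\]
By the Paley--Zygmund inequality, $\P(\Sigma\ge y)\ge c_2$ for $y=c_3\sqrt\tau\log\tau$ and some constants $c_2,c_3>0$.

Consider the first time at which the pairs of visits seen so far contribute at least $y$ to $\Sigma$. This is a stopping time at which the particle is at $0$. By \eqref{eq:doob},
\[
\P\big(\Sigma\ge y,\ |X_{\tau+1}|\le2\sqrt\tau\big)\ge3c_2/4\ .
\]

The test passes if $U>\mu^2y/2$. Let $U_0$ be the value of $U$ with $W_t$ in place of $Y_t$. It has mean zero and variance at most $\tau(1+\log\tau)$. Therefore
\[
\P\big(|U_0|\ge\mu^2y/2\big)\le\frac C{\mu^4\log\tau}\le\min(\delta,1/2)
\]
for $\tau$ large enough. This proves (i).

Given the path, $U=\mu^2\Sigma+U_1+U_0$, where $U_1$ is linear in the noise. Reversing the sign of the noise preserves $U_0$ and reverses $U_1$. So the event $\{U_1\ge0,\ |U_0|<\mu^2y/2\}$ has conditional probability at least $1/4$. On this event the test passes if $\Sigma\ge y$. This proves (ii) with $c_1=3c_2/16$.
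\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Fix a deterministic design, an integer $j\ge2$, and $T=\lfloor e^j\rfloor$. We use only finitely many $j$, so we may assume that $n$ is large compared with $T$. A hit $t'$ is \emph{linked} to a hit $t\le t'$ if consecutive hits in $[t,t']$ are at most $T$ apart. Let $H[t,t']$ be the number of hits in $[t,t']$. The constants $C_2,C_3,C_4,c_2$ below depend only on $C_1$.

Condition on the past up to a hit $t$, and let $G$ be the number of hits linked to it. Put $J=\lceil2C_1\rceil$, and divide the time after $t$ into periods of length $(J+1)T$. Given the history before a period, the expected number of hits in it is at most $C_1(1+\log((J+1)T))$. The expected number in its last $T$ steps is at most $C_1/J\le1/2$. If those steps contain no hit, then no later hit is linked to $t$. Hence $\E G\le C_2j$. By Markov's inequality and the strong Markov property, $\P(G>i\lceil2C_2j\rceil)\le2^{-i}$. With $a=c_2/j$ and $c_2$ small, we get
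\begin{equation}\label{eq:cluster}
\E\sum_{t'\text{ linked to }t}e^{aH[t,t']}\le\E[Ge^{aG}]\le C_3j\ .
\end{equation}

Let $\theta_j=a/(2\lambda)$. For $r\ge1$ define
\[
\Sigma_{j,r}=\sum\ \prod_{i=1}^re^{aH[t_i,t_i']}\ \prod_{i=1}^{r-1}\big(\min(t_{i+1}-t_i',\,n)\big)^{-\theta_j}\ ,
\]
where the sum is over hits $t_1\le t_1'<t_2\le t_2'<\dots<t_r\le t_r'$ with each $t_i'$ linked to $t_i$. If $m\le n^{1+\theta_j}$, then
\[
\sum_{u=1}^mh_u\bar u^{-\theta_j}\le C_1(2+1/\theta_j)\ .
\]
Sum over the times from last to first, using this bound and \eqref{eq:cluster} alternately. The sum over $t_1$ contributes $m/n$. Thus
\[
\E\Sigma_{j,r}\le\frac mn(C_4\lambda j^2)^r\le\frac mn\,j^{3r}\qquad\text{for }j\ge j_0:=\max(2,\lceil C_4\lambda\rceil)\ .
\]

Let $\eta=c_2/12$. Since $\sum_j1/(j\log j)$ diverges, we can choose $j_1$ with $\sum_{j=j_0}^{j_1}\eta/(j\log j)>\lambda$. Set $\theta=\min(\theta_{j_1},1/2)$.

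Suppose the hits contain a $\lambda$-dense chain of length $k$. Let $f_j$ be the number of its gaps with $\bar u_i>e^j$. Then $\sum_{j\ge1}f_j\le\sum_i\log\bar u_i\le\lambda k$, so $f_j\le\eta k/(j\log j)$ for some $j\in[j_0,j_1]$. Cut the chain at these $f_j$ gaps. This leaves $r=f_j+1$ pieces, in each of which the last hit is linked to the first. The corresponding term of $\Sigma_{j,r}$ is at least $e^{ak-\theta_j\lambda k}=e^{c_2k/(2j)}$. By Markov's inequality and a union bound, the probability in the lemma is at most
\[
\frac mn\sum_{j=j_0}^{j_1}\ \sum_{1\le r\le1+\eta k/(j\log j)}j^{3r}e^{-c_2k/(2j)}\le\frac mn\sum_{j=j_0}^{j_1}2j^3e^{-c_2k/(4j)}\le C\,\frac mn\,e^{-ck}\ .\qedhere
\]
\end{proof}

\end{document}
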